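\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\stp}{\mathsf{stop}}

\begin{document}
\title{Independence of Stanley Sequences is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Stanley sequence} is obtained by greedily extending a finite set that has no 3-term arithmetic progression. Much of the work on these sequences aims to recognize the structured ones, of which the independent sequences are the basic examples. We prove that no algorithm can do this. From a Turing machine we compute a finite set whose Stanley sequence is independent if the machine accepts, is $O(n^\gamma)$ with $\gamma<\log_2 3$ if it rejects, and has Type I growth without being pseudomodular if it runs forever. Hence independence, regularity, modularity and Type I growth are all undecidable. It also follows that the number of independent Stanley sequences with character $\lambda$, which is known to be finite, is not a computable function of $\lambda$.
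\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Write $\N_0$ for the nonnegative integers, and call a set of integers \emph{3-free} if no three distinct elements of it are in arithmetic progression. Odlyzko and Stanley \cite{OS78} noticed that the greedy extension of a small 3-free set sometimes has a simple description in base $3$ and sometimes has no visible structure. The following general form of their construction is from \cite{ELRSS99}.

\begin{defn}
Let $A=\{a_0<\dots<a_k\}\subset\N_0$ be 3-free. The \emph{Stanley sequence} $S(A)=(a_n)$ is obtained by taking $a_{n+1}$, for each $n\ge k$, to be the least integer above $a_n$ that keeps the set of terms 3-free.
\end{defn}

After a translation we may suppose that $a_0=0$. Rolnick \cite{R17}, building on \cite{OS78}, proposed that the two observed behaviors are the only ones.

\begin{conj}\label{conj:growth}
Every Stanley sequence has one of the following growth rates.
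\begin{itemize}
\item Type I: $\alpha/2\le\liminf a_n/n^{\log_2 3}\le\limsup a_n/n^{\log_2 3}\le\alpha$ for some $\alpha>0$.
\item Type II: $a_n=\Theta(n^2/\log n)$.
\end{itemize}
\end{conj}

Moy \cite{M11} proved that $a_n\le(1/2+o(1))n^2$ always holds, and recent computations of Sothanaphan \cite{So25} cast doubt on the exact Type II rate. Most other work has gone into classifying the Type I sequences, starting from the next definition.

\begin{defn}[\cite{R17}]\label{def:independent}
A Stanley sequence is \emph{independent} with \emph{character} $\lambda$ if there is a $\kappa$ such that
\[
a_{2^k+i}=a_{2^k}+a_i\qquad\text{and}\qquad a_{2^k}=2a_{2^k-1}-\lambda+1
\]
whenever $k\ge\kappa$ and $0\le i<2^k$. Its \emph{repeat factor} is $a_{2^\kappa}$ for the least such $\kappa$.
\end{defn}

This class was enlarged to the \emph{regular} sequences in \cite{R17}, and to the \emph{modular} and \emph{pseudomodular} sequences by Moy and Rolnick \cite{MR16}. Independent sequences are both regular and modular. Regular sequences and modular sequences are pseudomodular. A pseudomodular sequence has Type I growth, and by its definition there is a constant $\lambda$ with $a_{n+1}=2a_n-\lambda+1$ for infinitely many $n$. The proposed classification is as follows.

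\begin{conj}[Conjecture 3.4, \cite{MR16}]\label{conj:pseudo}
The Stanley sequences of Type I are exactly the pseudomodular ones.
\end{conj}

The character suggests a way to list the independent sequences. Let $\nu(\lambda)$ be the number of independent Stanley sequences with character $\lambda$. Rolnick \cite[Corollary 2.14]{R17} showed that $\nu(\lambda)$ is finite by reducing to an explicit finite list of candidate sets $A$. To finish the count one needs a test for whether a candidate is independent. Without such a test, Moy \cite{M17}, Sawhney \cite{S17}, and Moy, Sawhney and Stoner \cite{MSS17} were still able to find the zeros of $\nu$.

\begin{thm}[\cite{M17,MSS17}]
For $\lambda\in\N_0$, one has $\nu(\lambda)=0$ if and only if $\lambda\in\{1,3,5,9,11,15\}$.
\end{thm}

We prove that no such test exists, for independence or for any of the other notions above. Our Turing machines are deterministic and start on a blank tape. Each one accepts, rejects, or runs forever.

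\begin{thm}\label{thm:main}
There are a constant $\gamma<\log_2 3$ and an algorithm which, given a Turing machine $M$, outputs a finite 3-free set $A_M\subset \N_0$ containing $0$ and an integer $\lambda_M$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item If $M$ accepts, then $S(A_M)$ is independent with character $\lambda_M$.
\item If $M$ rejects, then the terms of $S(A_M)$ satisfy $a_n=O(n^\gamma)$.
\item If $M$ runs forever, then $S(A_M)$ has Type I growth but is not pseudomodular.
\end{enumerate}
\end{thm}

The sequences in (ii) and (iii) violate Conjectures \ref{conj:growth} and \ref{conj:pseudo} respectively. The main point, however, is that no amended version of these conjectures can give an effective classification.

\begin{cor}\label{cor:rice}
Let $\mathcal P$ be a class of Stanley sequences that contains every independent sequence and no sequence with $a_n=o(n^{\log_2 3})$. Then no algorithm decides, given $A$, whether $S(A)\in\mathcal P$. In particular, it is undecidable whether $S(A)$ is independent, regular, modular, pseudomodular, or of Type I. Moreover, the sets $A$ for which $S(A)$ is of Type I are not recursively enumerable.
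\end{cor}

\begin{cor}\label{cor:count}
The function $\nu$ is not computable. No computable function of the character bounds the repeat factor of an independent Stanley sequence.
\end{cor}

These results are proved in Section \ref{sect:proof}. In Section \ref{sect:shields} we build sets that behave like modular sets except on a prescribed set of residues, which they leave free. In Section \ref{sect:colored} we use the free residues to embed any ``colored'' greedy process in a Stanley sequence. Sections \ref{sect:dense} and \ref{sect:machines} construct a colored process that runs $M$. If $M$ accepts, the process stops and recreates its own initial data at exactly the place required by Definition \ref{def:independent}.

Undecidability is known for some other simple recursions, such as heap games \cite{LW12} and nested recurrences \cite{CR12}. We also borrow several standard devices. Parabolas over finite fields were used as progression-free covering sets by Csajb\'ok and Nagy \cite{CN24}, and the elliptic paraboloid is a classical cap. We prescribe quadratic characters as in the theory of Paley graphs \cite{BT81}, and we encode a Turing machine by a local rule as in \cite{Sm71}.

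We close this section with notation and known facts. Throughout, $cX=\{cx: x\in X\}$ is a dilate and $X+Y$ is a sumset. A set of integers \emph{covers} $z$ if $z=2y-x$ for two of its elements $x<y$. Thus an integer $z>\max A$ lies in $S(A)$ exactly when $S(A)$ does not cover it. Let $C=S(\{0\})$, the set of nonnegative integers with no ternary digit $2$, and put
\[
C_k=C\cap[0,3^k),\qquad m_k=\max C_k=(3^k-1)/2,\qquad \theta=\log_3 2.
\]
Working digit by digit gives
\begin{gather}
2C_k-C_k=\Z\cap[-m_k,2m_k],\label{eq:interval}\\
\text{every $z\in\N_0$ equals $2y-x$ for some $x,y\in C$ with $x\le y\le z$.}\label{eq:cover}
\end{gather}
Both inequalities in \eqref{eq:cover} are strict when $z\notin C$.

\begin{defn}[\cite{MR16,S17}]
A finite set $A\subset\N_0$ containing $0$ is \emph{near-modular} modulo $N$ if $x+z\equiv2y\pmod N$ has only the solutions $x=y=z$ in $A$, and every integer is congruent to $2y-x$ for some $x\le y$ in $A$. It is \emph{modular} if in addition $\max A<N$.
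\end{defn}

\begin{prop}[\cite{MR16,MSS17}]\label{prop:known}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $A$ and $A'$ are near-modular modulo $N$ and $N'$, then their product $A+NA'$ is near-modular modulo $NN'$. The product $A+NC_k$ is modular modulo $3^kN$ for large $k$.
\item If $A$ is modular modulo $N$, then $S(A)=A+NC$.
\item An independent sequence with repeat factor $\rho$ is generated by a modular set modulo $3^j\rho$ for some $j\ge0$.
\end{enumerate}
\end{prop}

\section{Shields}\label{sect:shields}

An \emph{ordered set} is a set with a total order $\preceq$, which need not come from the integers. Products of ordered sets are ordered lexicographically. An ordered subset of an abelian group \emph{reaches} $z$ if $z=2y-x$ for some elements $x\preceq y$.

\begin{defn}
A \emph{shield} for $W\subset\Z_N$ is a nonempty ordered set $B\subset\Z_N\setminus W$ such that
\begin{itemize}
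\item every solution of $x+z=2y$ in $B\cup W$ is constant or lies entirely in $W$, and
\item $B$ reaches every residue outside $W$.
\end{itemize}
A shield for the empty set is called \emph{full}.
\end{defn}

Translates and unit multiples of full sets are full. A near-modular set reduces to a full set. Conversely, a full set becomes near-modular when we choose integer representatives that increase along its order and then translate. The goal of this section is the following result, in which $W$ may contain progressions.

\begin{prop}\label{prop:shield}
For every $w$ there are infinitely many primes $p$ with the following property. For every $W\subset\Z_p$ with $1\le|W|\le w$ and every $e\in\N_0$, there are an $n\ge1$ and a shield $B$ for $nW\subset\Z_{np}$ such that $|B|+e$ is a power of two.
\end{prop}

We first reorder $C_k$ so that it reaches more than $3^k$ consecutive integers.

\begin{lemma}\label{lemma:slack}
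Order $C_k$ by comparing the lowest ternary digit at which two elements differ. Then $C_k$ reaches every integer $z$ with $-3^k/6<z<3^k$.
\end{lemma}

\begin{proof}
We may suppose $z\notin C_k$. Then $z$ is not congruent modulo $3^k$ to an element of $C_k$, so $z=r+2\cdot3^j+3^{j+1}h$ with $j<k$, $r\in C_j$ and $h\in\Z$. Put $i=k-j-1$. Since $z<3^k$, we have $h\le 2m_i$. If $h\le-m_i-1$, then
\[
z\le m_j+2\cdot3^j-3^{j+1}(m_i+1)<3^j-3^k/2\le-3^k/6,
\]
which is false. By \eqref{eq:interval}, $h=2y'-x'$ with $x',y'\in C_i$. Take $x=r+3^{j+1}x'$ and $y=r+3^j+3^{j+1}y'$.
\end{proof}

The extra room lets us build a full set whose sumset has an isolated point.

\begin{lemma}\label{lemma:probe}
For every $w$ there are infinitely many primes $p$ with the following property. For every $W\subset\Z_p$ with $|W|\le w$ there is a full set $Q\subset\Z_p$ such that, for each $j\in\Z_p$, some translate of $2(Q+Q)$ contains $j$ and is disjoint from $W\setminus\{j\}$.
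\end{lemma}

\begin{proof}
Let $\ell=3^k$ be large. By the prime number theorem there is a prime $p\in[85\ell,90\ell]$. Put
\[
E=\{0\}\cup\big(\ell+(C_k\setminus\{0\})\big),\qquad Q_0=E+\ell C_4,
\]
where $E$ has its usual order and $C_4$ is ordered as in Lemma \ref{lemma:slack}. Since $E$ reduces to $C_k$ modulo $\ell$, the set $Q_0$ is 3-free. As $2\max Q_0<83\ell$, the equation $x+z=2y$ has only constant solutions in $Q_0$ modulo $p$. By \eqref{eq:cover}, any integer $z$ equals $2e'-e+\ell h$ with $e\le e'$ in $E$ and $h\in\Z$. Here $0\le2e'-e<3\ell$. If $-10.5\ell\le z<81\ell$, then $-13.5<h<81$, so $Q_0$ reaches $z$ by Lemma \ref{lemma:slack}. Hence $Q_0$ is full in $\Z_p$.

The set $V=Q_0+Q_0=(E+E)+\ell\{0,\dots,80\}$ contains $0$ and lies in $\{0\}\cup[\ell,83\ell)$. Its consecutive elements differ by at most $\ell$. Let $I$ be a set of $\ell$ consecutive residues and let $j\in\Z_p$. We claim that some translate of $V$ contains $j$ and misses $I\setminus\{j\}$. If $j\in I$, take $j+V$. Otherwise $I=j+[d,d+\ell)$ with $1\le d\le p-\ell$. The interval $(\max V-d,\,p-\ell-d]$ contains at least $\ell$ integers and meets $[0,\max V]$, so it contains some $v\in V$. Then $v+[d,d+\ell)\subset(\max V,p)$, and we take $j-v+V$.

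By Dirichlet's simultaneous approximation theorem, if $p>180^w$ there is a nonzero $t\in\Z_p$ such that every element of $tW$ has a representative of absolute value less than $p/180\le\ell/2$. So $tW$ lies in a set $I$ as above, and $Q=(2t)^{-1}Q_0$ has the required property.
\end{proof}

Next we place many translates of $Q$ and $-2Q$ above a paraboloid. Each residue that must be reached will have many independent chances.

\begin{lemma}\label{lemma:random}
Let $p>\max(30,w)$, $W$ and $Q$ be as in Lemma \ref{lemma:probe}, and let $W_1,W_2,W_3\subset W$. Let $q\equiv3\pmod4$ be a sufficiently large prime and let $n=(30q)^3$. Then there are shields $B_i$ for $nW_i\subset\Z_{np}$, each of size $512q^2|Q|$, such that $2B_i-B_j=\Z_{np}$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
Let $G=\{(u,v,u^2+v^2)\}\subset\F_q^3$. The form $u^2+v^2$ is anisotropic, so no three points of $G$ are collinear. For $z\in\F_q^3\setminus G$, a \emph{pair for $z$} is a pair $(g,g')\in G^2$ with $2g-g'=z$. Writing the first two coordinates of $g$ as $(z_1-d_1,z_2-d_2)$, the condition becomes $2(d_1^2+d_2^2)=z_1^2+z_2^2-z_3$. The right side is nonzero, so there are $q+1$ pairs for $z$. They are pairwise disjoint, because each lies on a line through $z$ and $q>3$.

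Lift $G$ to $\widetilde G\subset\{0,\dots,q-1\}^3$ and put
\[
D=\widetilde G+q\,C_3^3\subset[0,14q)^3,\qquad \Lambda=\Z^3\cap[-4q,26q)^3,\qquad z_0=(-1,0,0).
\]
We say that a point of $\Z^3$ lies \emph{over} its reduction modulo $q$. Let $z\in\Lambda$.
\begin{enumerate}[(A)]
\item If $z$ lies over $g\in G$, then $z=\tilde g+q\beta$ with $\beta\in[-4,25]^3$. By Lemma \ref{lemma:slack}, the ordered set $\tilde g+qC_3^3$ reaches $z$.
\item If $z$ does not lie over $G$ and $(g,g')$ is a pair for its reduction, then $z=2\tilde g-\tilde g'+q\beta$ with $\beta\in[-5,26]^3$. By \eqref{eq:interval}, $z=2y-x$ for some $y,x\in D$ over $g,g'$ respectively.
\end{enumerate}
The point $z_0$ does not lie over $G$. Call the pairs for its reduction \emph{special}.

Let $\pi(v)=v_1+30qv_2+(30q)^2v_3$. The affine map $(v,h)\mapsto p\,\pi(v-z_0)+nh$ is a bijection from $\Lambda\times\Z_p$ to $\Z_{np}$, and we use it to identify these sets. It sends $\{z_0\}\times W_i$ to $nW_i$.

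\medskip
\emph{The construction.} We define $B_i=\bigcup_{y\in D}\{y\}\times Q_y$ at random, with all choices uniform and independent, including for different $i$. For each $g\in G$ that is not the second member of a special pair, choose $a_g\in\Z_p$ and a homomorphism $\psi_g:\Z^3\to\Z_p$. For $y\in D$ over $g$, set
\[
Q_y=Q+a_g+\psi_g(y-z_0).
\]
For each special pair $(g,g')$, choose $\sigma_g$ among the residues $\sigma$ for which $2(Q+Q)+\sigma$ misses $W_i$. For $x\in D$ over $g'$, set
\[
Q_x=-2Q+2a_g-\sigma_g+\psi_g(x-z_0).
\]
Thus, when $(y,x)$ lies over a special pair $(g,g')$,
\begin{equation}\label{eq:special}
2Q_y-Q_x=2(Q+Q)+\sigma_g+\psi_g(2y-x-z_0).
\end{equation}
Finally choose a random total order on $G$. Order $B_i$ first by $G$, then by $C_3^3$, and then by the order of the full set $Q_y$.

\medskip
\emph{Progressions.} For $x,y,z\in D\cup\{z_0\}$, the coordinates of $x+z-2y$ are less than $30q$ in absolute value. So a solution of $x+z=2y$ in $B_i\cup nW_i$ projects to a solution in $\Z^3$. If the projection is constant, then the solution lies in $nW_i$, or it lies in one $Q_y$ and is constant. Otherwise the projection involves $z_0$, since $D$ has no nonconstant progression. The point $z_0$ has a smaller first coordinate than any point of $D$, so it is an end term. Then \eqref{eq:special} contradicts the choice of $\sigma_g$.

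\medskip
\emph{Reaching.} Let $(z,h)\notin\{z_0\}\times W_i$. In case (A), write $z=2y-x$ with $x\preceq y$ over the same point of $G$. If $x=y$, then $Q_y$ reaches $h$. If not, then $2Q_y-Q_x$ is a translate of a unit multiple of $2Q-Q=\Z_p$. Either way $B_i$ reaches $(z,h)$.

In case (B), fix $y,x$ for each of the $q+1$ pairs $(g,g')$. We claim that $h\in2Q_y-Q_x$ with probability at least $1/p$.
\begin{itemize}
\item If $z=z_0$, then $h\notin W_i$, and by Lemma \ref{lemma:probe} at least one allowed value of $\sigma_g$ works.
\item If $z\equiv z_0\pmod q$ and $z\ne z_0$, then $z-z_0$ is nonzero modulo $p$. So $\psi_g(z-z_0)$ in \eqref{eq:special} is uniform.
\item Otherwise $(g,g')$ is not special. Then one of the variables $a$ shifts $2Q_y-Q_x$ with coefficient $2$ or $4$, or with coefficient $3$ if $(g',g)$ is special.
\end{itemize}
Each of the $q+1$ pairs is linked by special pairs to at most two others. We can therefore select at least $q/3$ of them so that no special pair meets two selected pairs. For the selected pairs, the events ``$g'\prec g$ and $h\in2Q_y-Q_x$'' are independent. Hence $B_i$ fails to reach $(z,h)$ with probability at most $(1-1/(2p))^{q/3}$.

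For $i\ne j$, the same bound holds for the probability that a given $(z,h)\in\Lambda\times\Z_p$ is missing from $2B_i-B_j$. Indeed, case (A) is again automatic, and in case (B) the shifts of $Q_y$ in $B_i$ and of $Q_x$ in $B_j$ are uniform and independent. The total probability of failure is at most $9np(1-1/(2p))^{q/3}$, which is less than $1$ for large $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shield}]
Apply Lemma \ref{lemma:random} with $W_1=W$, $W_2=\varnothing$ and $|W_3|=1$. Let $N=np$ and $\beta=|B_i|$. The sets $U=B_2$ and $U'=B_3\cup nW_3$ are full in $\Z_N$, of sizes $\beta$ and $\beta+1$. By Proposition \ref{prop:known}(a), for each $r$ there is a near-modular set $P$ modulo $N^r$ of size $v=(\beta+1)^r$.

Let $0\le i<v$. Put $R_0=B_1$, put $R_x=U'$ for $i$ nonzero elements $x\in P$, and put $R_x=U$ for the others. Then $2R_y-R_x=\Z_N$ for all distinct $x,y\in P$. It follows that
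\[
B=\bigcup_{x\in P}(x+N^rR_x)\subset\Z_{N^{r+1}},
\]
ordered first by $x$ and then by $R_x$, is a shield for $N^rnW$. Its size is $v\beta+i$. Since $\beta+1>1$ is odd, $\log_2(\beta+1)$ is irrational. So for infinitely many $r$ the interval $[v(\beta+1/2),v(\beta+1))$ contains a power of two. Once $v\ge2e$, that power equals $v\beta+i+e$ for some $0\le i<v$.
\end{proof}

\begin{cor}\label{cor:densemod}
There is a modular set $D$ modulo some $b\ge8$ with $|D|>b^\theta$.
\end{cor}

\begin{proof}
For fixed $p$ and large $q$, Lemma \ref{lemma:random} gives a near-modular set $A$ of size at least $q^2$ modulo $N=27000pq^3$. Since $\theta<2/3$, we have $|A|>N^\theta$. Now take $D=A+NC_k$ and $b=3^kN$ with $k$ large.
\end{proof}

\section{Colored Greedy Sets}\label{sect:colored}

\begin{defn}
A \emph{system} consists of a finite ordered set $\Sigma$ of \emph{colors} and a finite set $\cR\subset\Sigma^3\times\Z$. We require that $\cR$ contain every $(s,s,s,0)$ and be closed under the reversal $(s,t,u,c)\mapsto(u,t,s,c)$.

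A \emph{token} is a pair $(z,u)\in\N_0\times\Sigma$, and $z$ is its \emph{cell}. Tokens are ordered by cell and then by color. A triple of tokens $((x,s),(y,t),(z,u))$ has two \emph{ends}, a \emph{middle}, and \emph{defect} $c=x+z-2y$. It is \emph{forbidden} if its tokens are not all equal and $(s,t,u,c)\in\cR$.

A set $X$ of tokens \emph{blocks} a token $\tau$ if there are $\tau_1,\tau_2\in X$, possibly equal and both preceding $\tau$, such that $(\tau_1,\tau_2,\tau)$ is forbidden. The set $X$ is \emph{greedy} if it contains no forbidden triple and blocks every token outside $X$ whose cell is positive.
\end{defn}

A token in a positive cell belongs to a greedy set exactly when it is not blocked. So a greedy set can be computed from the system and its tokens in cell $0$. We show that ordinary Stanley sequences imitate all greedy sets.

\begin{thm}\label{thm:realize}
Given a system, one can compute an integer $N\ge1$ and disjoint nonempty finite sets $B,F_s\subset\N_0$, for $s\in\Sigma$, with the following properties.
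\begin{enumerate}[\upshape(a)]
\item The elements of $B\cup\bigcup_sF_s$ are distinct modulo $N$, and the largest of them is in $B$.
\item The sets $F_s$ have a common even size $f$, and $|B|+3f/2$ is a power of two.
\item For every greedy set $X$, the set
\[
S_X=(B+NC)\cup\bigcup_{(z,s)\in X}(Nz+F_s)
\]
is 3-free and covers every integer $m\ge2\max B$ that it does not contain.
\end{enumerate}
\end{thm}

The proof uses sets with a prescribed pattern of progressions.

\begin{lemma}\label{lemma:gadget}
Let $\Gamma$ be a finite set, and let $\cE$ be a set of triples of distinct elements of $\Gamma$ that is closed under reversal. There are nonempty finite 3-free sets $G_\alpha\subset\N_0$, for $\alpha\in\Gamma$, of a common even size, such that the following hold.
\begin{enumerate}[\upshape(a)]
\item If $(\alpha_1,\alpha_2,\alpha_3)\in\cE$, then $G_{\alpha_3}+\{-1,0,1\}\subset2G_{\alpha_2}-G_{\alpha_1}$.
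\item If $g_i\in G_{\alpha_i}$ and $|g_1+g_3-2g_2|\le1$, then $(\alpha_1,\alpha_2,\alpha_3)$ is constant or belongs to $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a prime $r\equiv1\pmod8$ and elements $b_\alpha\in\F_r$ such that, for every nonconstant triple, $2b_{\alpha_2}-b_{\alpha_1}-b_{\alpha_3}$ is a square exactly when the triple is in $\cE$. Up to the factors $\pm1,\pm2$, which are squares, these linear forms consist of one difference $b_\alpha-b_{\alpha'}$ for each unordered pair, and one form for each triple of distinct elements up to reversal. No two forms in this list are proportional. Restricted to a generic line $b=t\xi+\xi'$ with $\xi,\xi'\in\Z^\Gamma$, they become linear polynomials in $t$ with distinct roots. A standard consequence of Weil's bound (see \cite{BT81}) is that, for any $k$ distinct residues $t_i$ modulo a prime $r$ that is large in terms of $k$, the Legendre symbols of the $t-t_i$ take all $2^k$ sign patterns. This gives the $b_\alpha$.

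Let $P_\alpha=\{(u,u^2+b_\alpha)\}\subset\F_r^2$. The points of $P_{\alpha_1},P_{\alpha_2},P_{\alpha_3}$ with first coordinates $u-d,u,u+d$ form a progression if and only if $2d^2=2b_{\alpha_2}-b_{\alpha_1}-b_{\alpha_3}$. So $P_{\alpha_3}\subset2P_{\alpha_2}-P_{\alpha_1}$ for triples in $\cE$. Constant triples admit only constant progressions, and the remaining triples admit none.

Represent $\F_r$ by $\{0,\dots,r-1\}$ and set
\[
G_\alpha=\{c_0+10(u_1+rc_1)+100r(u_2+rc_2): (u_1,u_2)\in P_\alpha,\ c_0,c_1,c_2\in C_2\}.
\]
This set has $64r$ elements. Suppose $|g_1+g_3-2g_2|\le1$. Since $c_0\le4$ and $u_1+rc_1<5r$, the three values of $u_1+rc_1$ form a progression, and so do those of $u_2+rc_2$. Reducing modulo $r$ gives (b), and shows that $G_\alpha$ is 3-free because $C_2$ is. For (a), a progression in $\F_r^2$ lifts to one with an error of $0$ or $\pm r$ in each coordinate. These errors, and the term $\{-1,0,1\}$, are absorbed by the inclusion $C_2+\{-1,0,1\}\subset2C_2-C_2$.
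\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Identify $\Sigma$ with $\{0,\dots,|\Sigma|-1\}$ and put $T=4|\Sigma|$. Give the token $(z,s)$ the \emph{index} $\iota=Tz+4s$. Indices are multiples of $4$ and increase along the order of tokens. For $(s,t,u,c)\in\cR$ put $\delta=Tc+4(s+u-2t)$. This is the value of $\iota_1+\iota_3-2\iota_2$ on any triple with these colors and this defect. Let $\Delta$ be the largest $|\delta|$, and let
\[
\Gamma=\Sigma\times\{0,\dots,2\Delta+4\}.
\]
Let $\cE$ consist of the triples $((s,v_1),(t,v_2),(u,v_3))$ of distinct elements such that $\delta+v_1+v_3-2v_2=0$ for some $(s,t,u,c)\in\cR$ not of the form $(s,s,s,0)$. Take the sets $G_{(s,v)}$ from Lemma \ref{lemma:gadget}, and let $g_{\max}$ be their largest element. For a prime $p>T(2g_{\max}+2)$, put
\[
F'_s=\bigcup_v\big(\lfloor p(4s+v)/T\rfloor+G_{(s,v)}\big).
\]
The \emph{points} of the token $(z,s)$ are the elements of $pz+F'_s$. They have the form $\lfloor p(\iota+v)/T\rfloor+g$ with $g\in G_{(s,v)}$. For points $x_1,x_2,x_3$ of tokens with colors $s_1,s_2,s_3$, we have
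\begin{equation}\label{eq:round}
x_1+x_3-2x_2=\frac pT\,\eta+(g_1+g_3-2g_2)-\epsilon,
\end{equation}
where $\eta=(\iota_1+v_1)+(\iota_3+v_3)-2(\iota_2+v_2)$. The rounding error $\epsilon$ satisfies $|\epsilon|<2$ and does not depend on the $g_i$. If $\eta=0$, then $\epsilon\in\{-1,0,1\}$.

\medskip
\noindent\textbf{Claim 1.} If $x_1,x_2,x_3$ is a nonconstant progression of points, then their tokens form a forbidden triple.

By \eqref{eq:round} and the size of $p$, any solution of $x_1+x_3=2x_2$ has $\eta=0$ and $|g_1+g_3-2g_2|\le1$. So the triple of pairs $(s_i,v_i)$ is in $\cE$ or is constant. In the first case the tokens form a forbidden triple by the definition of $\cE$. In the second case the defect is $0$ and $\epsilon=0$, so $g_1=g_2=g_3$. The three tokens then have one color and are not all equal, so they again form a forbidden triple.

The same argument applied to $(x,x',x')$ shows that equal points $x=x'$ have the same token, the same $v$ and the same $g$. Hence the sets $F'_s$ are disjoint, they have a common even size $f$ independent of $p$, and all their elements are distinct modulo $p$.

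\medskip
\noindent\textbf{Claim 2.} If $\tau_1,\tau_2$ precede $\tau_3$ and $(\tau_1,\tau_2,\tau_3)$ is forbidden, then the points of $\tau_1$ and $\tau_2$ cover every point $x_3$ of $\tau_3$.

For a quadruple $(s,s,s,0)$, use the same element of $F'_s$ in the three cells. Otherwise put $v_2=v_3+a$ and $v_1=v_3+2a-\delta$, where
\[
a=\begin{cases}\max(\delta/2,0)+1&\text{if }v_3\le\Delta+2,\\ \min(\delta/2,0)-1&\text{if }v_3>\Delta+2.\end{cases}
\]
Then $0\le v_1,v_2\le2\Delta+4$ and $\eta=0$. The $v_i$ are distinct, since $a$ is odd while $2a-\delta$ is even and nonzero. So the triple of pairs $(s_i,v_i)$ is in $\cE$, and Lemma \ref{lemma:gadget}(a) provides $g_1,g_2$ that make \eqref{eq:round} vanish. Since $\iota_1,\iota_2\le\iota_3-4$, both $1$ and $\delta/2+1$ are less than $\iota_3-\iota_2$. Thus $\iota_2+v_2<\iota_3+v_3$, and so $x_2<x_3$. This proves the claim.

\medskip
Let $W$ be the image of $\bigcup_sF'_s$ in $\Z_p$. By Proposition \ref{prop:shield}, we can choose $p$, $n$ and a shield $B$ for $nW$ such that $|B|+3f/2$ is a power of two. Put $N=np$ and $F_s=nF'_s$. Lift $B$ to nonnegative integers that increase along its order, with the last one larger than every element of every $F_s$. Then (a) and (b) hold. The conditions on the $G_{(s,v)}$ and on $p,n,B$ are finite checks, so all these objects can be found by exhaustive search.

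It remains to prove (c). By the shield property, a progression in $S_X$ either lies in a single set $b+NC$, or is $n$ times a progression of points of tokens in $X$. It is constant in both cases, by Claim 1 in the second. Now let $m\ge2\max B$ with $m\notin S_X$. If the residue of $m$ is in $nW$, then $m\in Nz+F_s$ for a token $(z,s)\notin X$ with $z\ge1$. This token is blocked, so Claim 2 shows that $m$ is covered. Otherwise $m=2b'-b+Nz$ with $b\le b'$ in $B$ and $z\ge0$. Write $z=2y-x$ as in \eqref{eq:cover}. Then $b+Nx\le b'+Ny$, and equality would put $m$ in $S_X$. So these two elements cover $m$.
\end{proof}

\section{A Dense Colored Set}\label{sect:dense}

This section constructs the pattern that appears when the machine rejects. Given a coloring $\chi$ of a set $Z\subset\N_0$, call a triple of colors \emph{realized} if it equals $(\chi(x),\chi(y),\chi(z))$ for a nonconstant solution of $x+z=2y$ in $Z$.

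\begin{lemma}\label{lemma:dense}
There are a constant $\theta_1>\theta$, a set $Z\subset\N_0$ with $|Z\cap[0,x]|\gg x^{\theta_1}$, and a finite coloring $\chi$ of $Z$ such that the following hold.
\begin{enumerate}[\upshape(a)]
\item The numbers $0$ and $1$ lie in $Z$, and each of their colors $e_0$ and $e_1$ is used only once.
\item No triple $(u,u,u)$ is realized.
\item Let $u$ be a color, and let $n\ge2$ be an integer that is not an element of $Z$ of color $u$. Then $n=2y-x$ for some $x<y$ in $Z$ such that $(\chi(x),\chi(y),u)$ is not realized.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $D$ and $b$ from Corollary \ref{cor:densemod}, and let $H=8b$. The set $D_k=D+bD+\dots+b^{k-1}D$ is modular modulo $b^k$, where $D_0=\{0\}$. Let $Z$ consist of the integers in $[0,H)$, each with a color of its own, together with the \emph{blocks}
\[
b^kw+D_k\qquad(k\ge0,\ H\le w<bH).
\]
Such a block has \emph{level} $k$ and color $(w,k\bmod3)$. The blocks of level $k$ lie in $[b^kH,b^{k+1}H)$. The lower bound holds with $\theta_1=\log_b|D|$, and (a) is clear.

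For (b), suppose $x<y<z$ is a progression of one color, with $y\in b^kw+D_k$. Since $z\le2y$, the term $z$ is in the same block as $y$. Then $x>b^k(w-1)$, so $x$ is in that block too. But $D_k$ is 3-free.

For (c), if $n\le2H-2$, write $n=2y-x$ with $0\le x<y<H$. These colors are used only once, so the triple is not realized. For larger $n$, choose $j\ge0$ with $\frac32Hb^j\le n<\frac32Hb^{j+1}$ and write
\[
n=b^jw+2y_0-x_0,\qquad x_0\le y_0\text{ in }D_j.
\]
Then $\frac32H-1\le w<\frac32bH$. For any $i\ge0$, the set $b^iw+D_i$ is a block if $w<bH$. If $w\ge bH$, it lies in a block of level $i+1$ when $w\bmod b\in D$, and it misses $Z$ otherwise. Thus it is either of one color or disjoint from $Z$, and the outcome depends only on $w$ and $i\bmod3$.

If $b^jw+D_j$ has color $u$, then $x_0<y_0$ by the hypothesis on $n$. In this case take $x=b^jw+x_0$ and $y=b^jw+y_0$, and apply (b). Suppose from now on that it does not have color $u$.

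Call an integer $w_2\in[H,bH)$ \emph{bad} if some $z$ of color $u$ satisfies $2w_2-1<z/b^i<2w_2+2$ for some $i\ge0$ with $i\equiv j\pmod3$. Such a $z$ has level $i$ or $i+1$, and $u$ determines which. So $z/b^i$ lies in an interval of length at most $b$ that depends only on $u$ and $j$. It follows that at most $b$ values are bad. On the other hand, at least $2b-1$ integers $d$ satisfy
\[
\max(0,w-bH)<d\le(w-H)/2.
\]
Choose one for which $w_2=w-d$ is not bad, and put $w_1=w-2d$. Then $H\le w_1<w_2<bH$. Take $x=b^jw_1+x_0$ and $y=b^jw_2+y_0$.

Suppose that $x',y'$ and $z'=2y'-x'$ have colors $\chi(x),\chi(y)$ and $u$. Let $i_1$ and $i$ be the levels of $x'$ and $y'$. Both are congruent to $j$ modulo $3$.
\begin{itemize}
\item If $i_1>i$, then $x'\ge b^{i+3}H>2y'$, so $z'<0$.
\item If $i_1<i$, then $x'<b^{i-2}H\le b^i$, so $z'$ shows that $w_2$ is bad.
\item If $i_1=i$, then $z'>b^i(w-1)\ge b^iH$, so $z'$ has level at least $i$. Hence $x',y',z'$ all reduce into $D_i$ modulo $b^i$, and their residues must be equal. Then $z'\in b^iw+D_i$, which forces $b^jw+D_j$ to have color $u$.
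\end{itemize}
Each case is a contradiction, so the triple is not realized.
\end{proof}

We fix $Z$ and $\chi$ from now on. The list of realized triples is a single finite table, independent of the machine, so our algorithm may use it.

\section{Turing Machines}\label{sect:machines}

Fix a machine $M$. We modify it so that it has a configuration at every time, and we label its states. The original working states, including the initial one, have label $0$. On accepting, $M$ enters a state with label $\stp$ and stays there. On rejecting, it spends one step in a state with label $1$ and then stays in a state with label $2$. Put $\ell_0=\ell_1=\ell_2=0$. For $k\ge3$, let $\ell_k$ be the label of the state after $k-3$ steps.

Divide $\N_0$ into \emph{rows}. Row $0$ is $\{0\}$, and row $k\ge1$ is $[2^{k-1},2^k)$. For $n$ in row $k$, its \emph{mirror image} is $n^*=2^k-1-n$. Let $s(n)$ be the binary digit sum of $n$, and for $n\ge1$ let $n^-$ be $n$ with its lowest binary digit $1$ changed to $0$. Let $\hat n\in C$ be the number whose ternary digits are the binary digits of $n$. Note that $n$ is last in row $k$ exactly when $\hat n=m_k$.

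\begin{lemma}\label{lemma:digits}
For $x,y,z\in C$ the following hold.
\begin{enumerate}[\upshape(a)]
\item $x+z-2y=1$ if and only if $y=\widehat{n-1}$ and $\{x,z\}=\{\hat n,\widehat{n^-}\}$ for some $n\ge1$.
\item $x+z=m_k$ if and only if $\{x,z\}=\{\hat n,\widehat{n^*}\}$ for some $n$ in row $k$.
\item $x+z=2\cdot3^k-1$ if and only if $\{x,z\}=\{m_k,m_{k+1}\}$.
\end{enumerate}
In addition:
\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{3}
\item If $m_{k-1}<m\le m_k$, then $m=y-x$ for some $y\in3^{k-1}+C_{k-1}$ and $x\in C_{k-1}$, where $y\ne m_k$ unless $m=m_k$. Here $2x<y<2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $x+z$ has no carries in base $3$. If $y$ has digits $w01\cdots1$, then $2y+1$ has digits $w'10\cdots0$, where $w'$ is $w$ with its digits doubled. This gives (a). Parts (b) and (c) follow from the expansions $1\cdots1$ and $12\cdots2$. For (d), write $m$ with ternary digits $-1,0,1$ and separate the positive digits from the negative ones.
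\end{proof}

By (a) and (b), progressions with small defect connect $n$ to $n-1$ and to $n^*$. These two connections are enough to run $M$. Let $\bot$ be a symbol meaning ``empty''.

\begin{lemma}\label{lemma:fold}
From $M$ one can compute a finite set $\Omega$ of tuples, a map $\Phi:(\Omega\cup\{\bot\})^2\to\Omega$, and the first term of a sequence $w_0,w_1,\dots$ in $\Omega$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item For $n$ in row $k$, the entries of $w_n$ record whether $n=0$, the residue $k\bmod3$, whether $n$ is last in its row, and if it is, the label $\ell_{k+1}$.
\item Call a tuple \emph{visible at} $i\in\Z_3$ if it records that $n=0$ or records a residue other than $i$. For $n$ in row $k$, let $v_n=w_{n^*}$ if $w_{n^*}$ is visible at $k\bmod3$, and let $v_n=\bot$ otherwise. Then, with $w_{-1}=\bot$,
\[
w_n=\Phi(w_{n-1},v_n)\qquad(n\ge0).
\]
\end{enumerate}
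\end{lemma}

\begin{proof}
Write a configuration of $M$ as a two-way infinite word in which the scanned letter also carries the state. One step of $M$ replaces each letter by a function $\phi$ of its left neighbor, itself and its right neighbor. The blank letter $\square$ satisfies $\phi(\square,\square,\square)=\square$.

We define letters $\alpha_n,\beta_n$. Let $\beta_n=\square$ for $n\le3$, let $\alpha_0=\alpha_1=\alpha_2=\square$, and let $\alpha_3$ be a blank carrying the initial state. For $n$ in row $k\ge3$, let $\beta_n=\alpha_{n^*}$ if $n^*$ is in row $k-1$, and let $\beta_n=\square$ otherwise. Then put
\[
\alpha_n=\begin{cases}\phi(\beta_{n-2},\beta_{n-1},\beta_n)&k\text{ even},\\ \phi(\beta_n,\beta_{n-1},\beta_{n-2})&k\text{ odd}.\end{cases}
\]
The letters $\beta$ in row $k$ are the letters $\alpha$ of row $k-1$ in reverse, followed by $2^{k-2}\ge2$ blanks. By induction, the letters $\alpha$ in row $k\ge2$ spell the configuration after $k-2$ steps, including all its nonblank letters, written backwards when $k$ is odd.

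Let $w_n$ consist of $\min(n,4)$, the residue $k\bmod6$, a bit saying whether $n$ is last in its row, a bit saying whether $n^*$ is in row $k-1$, the letters $\beta_{n-1},\beta_n,\alpha_n$, and the label of the last state to occur in $\alpha_0,\dots,\alpha_n$ (or $0$ if none occurs). Then (a) holds.

For (b), the tuple $w_{n-1}$ identifies $n$ when $n\le3$, so these cases can be tabulated. Let $n\ge4$. The residue $k\bmod6$ is determined by $w_{n-1}$. The index $n$ is last in its row exactly when $v_n$ records that $n^*=0$. As $n$ runs through row $k$, its mirror image runs through row $k-1$ and then row $k-2$, and both rows are visible. So $n^*$ is in row $k-1$ exactly when $v_n$ records the residue $k-1$ modulo $3$ and one of the two bits of $w_{n-1}$ is set. In that case $v_n$ supplies $\beta_n$. The remaining entries follow at once.
\end{proof}

We now define a system with three kinds of colors.
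\begin{itemize}
\item A \emph{guide} color consists of a \emph{mark} in $\Z_3\cup\{\bot\}$ and a \emph{label} in $\{0,1,2,\stp\}$. It is \emph{unmarked} if the mark is $\bot$. It is \emph{final} if it is marked and has label $\stp$.
\item A \emph{data} color is a triple $(\sigma,\omega,v)\in\Z_3\times(\Omega\cup\{\bot\})^2$. Its \emph{value} is $\Phi(\omega,v)$. It is \emph{closing} if its value records being last in a row.
\item A \emph{dense} color is a color of $\chi$ other than $e_0,e_1$.
\end{itemize}
Order the colors so that unmarked guide colors precede marked ones, guide colors precede dense ones, and data colors with third entry $\bot$ precede the other data colors. Some colors also have a \emph{class}. A guide color has class $e_0$ if its label is $0$ or $\stp$, and class $e_1$ if its label is $1$. A dense color is its own class.

For $n$ in row $k$, let $g_n$ be the guide color with label $\ell_k$ whose mark is $k\bmod3$ if $n$ is last in its row, and $\bot$ otherwise. Let
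\[
d_n=(s(n)\bmod3,\ w_{n-1},\ v_n),
\]
a data color with value $w_n$.

Let $\cR$ consist of the quadruples forbidden by the following rules, together with their reversals. The type $\mathsf{dgd}$, for instance, means that the ends have data colors and the middle has a guide color.
\begin{enumerate}[(R1)]
\item Type $\mathsf{ggg}$ or $\mathsf{ddd}$, defect $0$. Always forbidden.
\item Type $\mathsf{dgd}$, defect $1$. Forbidden unless the middle is final and both ends have color $d_0$.
\item Type $\mathsf{dgd}$, defect $0$. Forbidden if the middle has label $\stp$. If the middle has mark $i\in\Z_3$, it is also forbidden unless both of the following hold: the first entries of the ends have sum $i$; and whenever the value of one end is visible at $i$, it is the third entry of the other end.
\item Type $\mathsf{ddd}$, defect $2$, where the ends have first entries $\sigma$ and $\sigma+1$. Forbidden unless the second entry of the latter end is the value of the middle.
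\item Type $\mathsf{gdg}$, defect $1$, where the middle is closing and its value records the residue $i\in\Z_3$. Forbidden unless the marks of the ends are $i$ and $i+1$ in some order.
\item Type $\mathsf{ggg}$, defect $1$. If the middle is unmarked, forbidden unless all three labels agree. If the middle is final, forbidden unless both ends have color $g_0$.
\item Type $\mathsf{ddg}$, defect $1$, where both data colors are closing. Forbidden unless the label of the guide color is the one recorded by the value of the middle.
\item Defect $0$, where all three colors have classes and some end is dense. Forbidden unless the triple of classes is realized.
\end{enumerate}
This system is computable from $M$. Informally, (R1) and (R2) confine guide tokens to $C$ and data tokens to $2C$. Rules (R3) and (R4) carry out the recurrence of Lemma \ref{lemma:fold}, and (R5)--(R7) set the marks and labels. The clauses about $\stp$ restart the process after acceptance, and (R8) starts the dense pattern after rejection.

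We now describe the greedy set. Put
\[
X_\infty=\{(\hat n,g_n):n\ge0\}\cup\{(2\hat n,d_n):n\ge0\}.
\]
If $M$ runs forever, let $X=X_\infty$. Otherwise let $K\ge4$ be least with $\ell_K\ne0$. If $M$ rejects, let
\[
X=X_\infty\cup\{(3^{K-1}n+c,\ \chi(n)): n\in Z,\ n\ge2,\ c\in C_{K-1}\}.
\]
If $M$ accepts, let
\begin{gather*}
Y=\{(\hat n,g_n):n<2^K\}\cup\{(2\hat n,d_n):n<2^{K-1}\},\\
X=\{(r+3^Kc,\ u):(r,u)\in Y,\ c\in C\}.
\end{gather*}
In all three cases the tokens of $X$ in cell $0$ have colors $g_0$ and $d_0$. The next two lemmas show that $X$ is greedy.

\begin{lemma}\label{lemma:admissible}
The set $X$ contains no forbidden triple.
\end{lemma}

\begin{proof}
We first check (R1)--(R7) on $X_\infty$, leaving aside the first clause of (R3) and the second clause of (R6).
\begin{itemize}
\item (R1) holds because $C$ is 3-free and each cell has at most one token of each kind. No triple falls under (R2), because data tokens have even cells.
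\item In (R3), a marked middle lies in a cell $m_k$. By Lemma \ref{lemma:digits}(b), the ends have colors $d_n,d_{n^*}$ with $n$ in row $k$, and $s(n)+s(n^*)=k$. If $w_{n^*}$ is visible at $k\bmod 3$, it equals $v_n$. The value $w_n$ is visible at $k\bmod3$ only when $n=n^*=0$.
\item In (R4), Lemma \ref{lemma:digits}(a) shows that the ends have colors $d_{n^-},d_n$ and the middle has color $d_{n-1}$. We have $s(n)=s(n^-)+1$, and the second entry of $d_n$ is $w_{n-1}$.
\item In (R5), the middle lies in a cell $3^k-1$. By Lemma \ref{lemma:digits}(c), the ends lie in cells $m_k$ and $m_{k+1}$.
\item In (R6), the ends have colors $g_{n^-},g_n$ and the middle has color $g_{n-1}$. If the middle is unmarked, then $n$ is not a power of two, so the three indices are in one row.
\item In (R7), let the middle and the data end lie in cells $3^k-1$ and $3^j-1$. The guide token lies in cell $2\cdot3^k-3^j$, which belongs to $C$ only if $j=k$. Its label is then $\ell_{k+1}$.
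\end{itemize}

If $M$ does not accept, then the label $\stp$ never occurs, so only (R8) remains. It is vacuous unless $M$ rejects. In that case the tokens that have a class occupy the cells $3^{K-1}n+c$ with $n\in Z$ and $c\in C_{K-1}$, one in each cell, and the class is $\chi(n)$. A nonconstant progression of such cells has constant $c$, so it comes from a nonconstant progression in $Z$. Its triple of classes is therefore realized.

Now suppose $M$ accepts. All cells of $Y$ lie in $[0,m_K]$. The first clause of (R3) holds in $Y$, because data tokens have cells below $3^{K-1}$ and tokens with label $\stp$ do not. The second clause of (R6) holds in $Y$, because the only final token lies in cell $m_K$, and defect $1$ would need an end beyond it. So $Y$ has no forbidden triple.

Suppose that $X$ has a forbidden triple, with defect $c\in\{0,1,2\}$. Reducing its cells modulo $3^K$ gives a triple in $Y$ with defect $c'\equiv c\pmod{3^K}$ and $|c'|<3^K$. If $c'=c$, the reduced tokens must all be equal. Then $c=0$, and the original tokens are all equal since $C$ is 3-free, a contradiction. So $c'=c-3^K$ with $c\in\{1,2\}$. This forces the reduced middle into cell $m_K$, where the only token is the final one. The only rules with a guide middle and nonzero defect are (R2) and (R6). Hence $c=1$ and both reduced ends lie in cell $0$. They both have color $d_0$ or both have color $g_0$, which these rules allow.
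\end{proof}

\begin{lemma}\label{lemma:blocks}
The set $X$ blocks every token $(z,u)\notin X$ with $z\ge1$.
\end{lemma}

\begin{proof}
In Cases I and II, if $M$ accepts, we assume that $z<3^K$. All tokens used in these two cases then belong to $Y$.

\medskip
\emph{Case I: $u$ is a guide color.} If $z\notin C$, apply \eqref{eq:cover} and (R1). So let $z=\hat n$ with $n$ in row $k\ge1$.

Suppose the label of $u$ is not $\ell_k$. If $n=2^{k-1}$, apply (R7) with the data token in cell $3^{k-1}-1$ used twice. Otherwise apply (R6) with the guide tokens in cells $\widehat{n^-}$ and $\widehat{n-1}$.

Suppose instead that $u$ and $g_n$ have different marks. If $z=m_k$, apply (R5) with the guide token in cell $m_{k-1}$ and the data token in cell $3^{k-1}-1$. Otherwise $g_n$ is unmarked and precedes $u$, and we apply (R1) with $(z,g_n)$ used twice.

\medskip
\emph{Case II: $u$ is a data color.} If $z=2m+1$, write $m=y-x$ as in Lemma \ref{lemma:digits}(d), with $x=y=0$ when $m=0$. The guide token in cell $y$ is not final, because $m<m_K$ if $M$ accepts. Apply (R2) with this token as the middle and the data token in cell $2x$ as an end.

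Now let $z=2m$. If $M$ accepts and $m\ge3^{K-1}$, the same representation gives a middle with label $\stp$, and we apply (R3). In the remaining cases, if $m\notin C$, apply \eqref{eq:cover} to $m$ and use (R1).

This leaves $m=\hat n$ with $n$ in row $k\ge1$ and $(z,d_n)\in X$. Suppose that $u$ differs from $d_n$ in its first entry, or that $v_n\ne\bot$ and they differ in the third entry. Then apply (R3) with the data token in cell $2\widehat{n^*}$ and the guide token in cell $m_k$. If they agree in the first entry and differ in the second, apply (R4) with the data tokens in cells $2\widehat{n^-}$ and $2\widehat{n-1}$. The only other possibility is that $v_n=\bot$ and the third entry of $u$ is not $\bot$. Then $d_n$ precedes $u$, and we apply (R1) with $(z,d_n)$ used twice.

\medskip
\emph{Case III: $M$ accepts, $z\ge3^K$, and $u$ is a guide or data color.} The cells $0,m_K,3^K$ have defect $1$. So by (R2) and (R6), the set $Y$ blocks $(3^K,u)$ unless $u\in\{g_0,d_0\}$. Together with Cases I and II, this shows that $Y$ blocks $(r,u)$ whenever $1\le r\le3^K$ and $(r\bmod3^K,u)\notin Y$.

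Suppose $(z\bmod3^K,u)\notin Y$. Write $z=r+3^Kz'$ with $1\le r\le3^K$, and write $z'=2y-x$ as in \eqref{eq:cover}. Shift the end and the middle that block $(r,u)$ by $3^Kx$ and $3^Ky$ respectively. The shifted tokens block $(z,u)$. Otherwise $z=r+3^Kz'$ with $(r,u)\in Y$ and $z'\notin C$. Then \eqref{eq:cover} and (R1) apply to the tokens of color $u$ in the cells $r+3^KC$.

\medskip
\emph{Case IV: $u$ is a dense color.} By Lemma \ref{lemma:dense}, none of $(e_0,e_0,u)$, $(e_1,e_1,u)$ and $(u,u,u)$ is realized. If $M$ does not reject, every cell of $C$ has a guide token of class $e_0$, so \eqref{eq:cover} and (R8) apply.

If $M$ rejects, write $z=3^{K-1}n+r$ with $0\le r<3^{K-1}$, and write $r=2y_0-x_0$ as in \eqref{eq:cover}. If $n\le1$, or if $n\in Z$ and $\chi(n)=u$, put $x=y=n$. Otherwise take $x,y$ from Lemma \ref{lemma:dense}(c). Apply (R8) with the tokens of classes $\chi(x),\chi(y)$ in cells $3^{K-1}x+x_0$ and $3^{K-1}y+y_0$. These tokens precede $(z,u)$: for $n\le1$ we use that guide colors precede dense ones, and for $\chi(n)=u$ we use that $r\notin C$.
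\end{proof}

\section{Undecidability}\label{sect:proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:realize} to the system of Section \ref{sect:machines}. The set $X$ is greedy by Lemmas \ref{lemma:admissible} and \ref{lemma:blocks}. Its tokens in cell $0$ are known, so any initial part of $S_X$ can be computed without knowing how $M$ behaves. Choose $m\in B+NC$ with $m\ge2\max B$, let $\mu=\min S_X$, and output
\[
A_M=(S_X\cap[0,m])-\mu,\qquad \lambda_M=2(\max B-\mu)+1-N.
\]
By Theorem \ref{thm:realize}(c), $S(A_M)=S_X-\mu$.

\medskip
(i) Suppose $M$ accepts, and let $\rho=3^KN$. Then $S(A_M)=L+\rho C$, where
\[
L=\Big((B+NC_K)\cup\bigcup_{(z,s)\in Y}(Nz+F_s)\Big)-\mu.
\]
The elements of $L$ are distinct modulo $\rho$, and $\min L=0$. Its size
\[
|L|=2^K|B|+(2^K+2^{K-1})f=2^K(|B|+3f/2)
\]
is a power of two, and $\max L=\max B+Nm_K-\mu$. For all large $j$, the set $L_j=L+\rho C_j$ lies in $[0,3^j\rho)$. The first $2^j|L|$ terms of $S(A_M)$ then form $L_j$, and the next $2^j|L|$ terms form $3^j\rho+L_j$. So $S(A_M)$ is independent with character
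\[
2\max L_j+1-3^j\rho=2\max L+1-\rho=\lambda_M.
\]

(ii) Suppose $M$ rejects. The dense tokens give $|S_X\cap[0,x]|\gg x^{\theta_1}$ for large $x$. Hence $a_n=O(n^\gamma)$ with $\gamma=1/\theta_1<\log_2 3$.

\medskip
(iii) Suppose $M$ runs forever, and write $C(x)=|C\cap[0,x]|$. Then
\[
|S(A_M)\cap[0,x]|=(|B|+f)\,C(x/N)+f\,C(x/(2N))+O(1).
\]
The sequence $C$ has Type I growth with $\alpha=1$ \cite{OS78}. Equivalently,
\[
(1-o(1))x^\theta\le C(x)\le(1+o(1))(2x)^\theta.
\]
So the counting function of $S(A_M)$ lies between $(1-o(1))\beta x^\theta$ and $(1+o(1))\beta(2x)^\theta$, where $\beta=(|B|+f)N^{-\theta}+f(2N)^{-\theta}$. This is Type I growth with $\alpha=\beta^{-1/\theta}$.

The cells $3^k$, $m_{k+1}$ and $2\cdot3^k$ are occupied for every $k$. Hence $S(A_M)$ has terms within $O(1)$ of each of $3^kN$, $\frac32\cdot3^kN$ and $2\cdot3^kN$, and so $\limsup a_{n+1}/a_n\le3/2$. A pseudomodular sequence has $a_{n+1}=2a_n-\lambda+1$ infinitely often, so $S(A_M)$ is not pseudomodular.
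\end{proof}

We use two classical facts to finish (see \cite{Ro67}). No decidable set of machines contains all that accept and none that reject. The machines that never halt are not recursively enumerable.

\begin{proof}[Proof of Corollary \ref{cor:rice}]
The set of $M$ with $S(A_M)\in\mathcal P$ contains every accepting machine and no rejecting machine, so it is undecidable. For the last statement, regard every halt of $M$ as a rejection. Then $S(A_M)$ is of Type I exactly when $M$ never halts.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Regard every halt as an acceptance. Then $S(A_M)$ is independent exactly when $M$ halts, and in that case its character is $\lambda_M$.

Definition \ref{def:independent} gives $a_{2^{k+1}}=3a_{2^k}$ for $k\ge\kappa$. So an independent sequence with repeat factor $\rho$ has the form
\begin{equation}\label{eq:form}
L+\rho C,\qquad 0\in L\subset[0,\rho),\qquad |L|\text{ a power of two}.
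\end{equation}
Conversely, a Stanley sequence of this form is independent with character $2\max L+1-\rho$. By Proposition \ref{prop:known}, the independent sequences are therefore exactly those generated by modular sets whose size is a power of two. We can list these sets effectively, together with their characters. We can also decide whether $S(A)=S(A')$, by comparing the two sequences up to $\max(A\cup A')$.

If $\nu$ were computable, we could run this list until $\nu(\lambda_M)$ different sequences of character $\lambda_M$ had appeared, and then check whether $S(A_M)$ is among them. This would decide whether $M$ halts.

Finally, suppose a computable function $R$ of the character bounds the repeat factor. Then $M$ never halts exactly when $S(A_M)$ differs from each of the finitely many sets \eqref{eq:form} with $\rho\le R(\lambda_M)$. Each such difference is found by computing finitely many terms. The machines that never halt would then be recursively enumerable, a contradiction.
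\end{proof}

\section{Conclusions}\label{sect:conclusion}

The independent Stanley sequences can be listed, each character occurs finitely often, and the characters that occur are known. Even so, we have shown that one cannot recognize these sequences from their generating sets or count those of a given character. The generating sets of Type I sequences cannot even be listed.

The sets $A_M$ are very large, and our results say nothing about the growth of $S(\{0,4\})$ or the other two-element cases considered by Odlyzko and Stanley. They do show that a proof of irregularity in such a case cannot come from a general computable bound on the repeat factor. It would be interesting to know whether independence is decidable for generating sets of each fixed size.

\begin{thebibliography}{99}

\bibitem{BT81} B. Bollob\'as and A. Thomason, Graphs which contain all small graphs, \emph{European J. Combin.} 2 (1981), 13--15.

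\bibitem{CR12} M. Celaya and F. Ruskey, An undecidable nested recurrence relation, arXiv:1203.0586.

\bibitem{CN24} B. Csajb\'ok and Z. L. Nagy, Complete 3-term arithmetic progression free sets of small size in vector spaces and other abelian groups, arXiv:2401.06283.

\bibitem{ELRSS99} P. Erd\H{o}s, V. Lev, G. Rauzy, C. S\'andor and A. S\'ark\"ozy, Greedy algorithm, arithmetic progressions, subset sums and divisibility, \emph{Discrete Math.} 200 (1999), 119--135.

\bibitem{LW12} U. Larsson and J. W\"astlund, From heaps of matches to the limits of computability, arXiv:1202.0664.

\bibitem{M11} R. A. Moy, On the growth of the counting function of Stanley sequences, arXiv:1101.0022.

\bibitem{M17} R. A. Moy, Stanley sequences with odd character, arXiv:1707.02037.

\bibitem{MR16} R. A. Moy and D. Rolnick, Novel structures in Stanley sequences, \emph{Discrete Math.} 339 (2016), 689--698; arXiv:1502.06013.

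\bibitem{MSS17} R. A. Moy, M. Sawhney and D. Stoner, Characters of independent Stanley sequences, arXiv:1708.01849.

\bibitem{OS78} A. M. Odlyzko and R. P. Stanley, Some curious sequences constructed with the greedy algorithm, Bell Laboratories internal memorandum, 1978.

\bibitem{Ro67} H. Rogers, Jr., \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

\bibitem{R17} D. Rolnick, On the classification of Stanley sequences, \emph{European J. Combin.} 59 (2017), 51--70; arXiv:1408.1940.

\bibitem{S17} M. Sawhney, Character values of Stanley sequences, arXiv:1706.05444.

\bibitem{Sm71} A. R. Smith III, Simple computation-universal cellular spaces, \emph{J. ACM} 18 (1971), 339--353.

\bibitem{So25} N. Sothanaphan, Irregular Stanley sequences plausibly do not have growth $\Theta(n^2/\log n)$, arXiv:2512.11983.

\end{thebibliography}

\end{document}
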